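\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cy}{\mathbf C}
\newcommand{\cH}{\mathcal H}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Gibbs dynamics for the axisymmetric cubic NLS]{Invariant Gibbs dynamics for the three-dimensional cubic NLS with axial symmetry}
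\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a global flow preserving the Gibbs measure for the Wick-ordered cubic Schr\"odinger equation on a three-dimensional periodic cylinder, with axially symmetric data of any winding number. The Galerkin approximations converge almost surely at a polynomial rate, and the flow is unique among random solutions dominated by the measure. Earlier results for the cubic equation in three dimensions concern radial data of regularity close to $H^{1/2}$, whereas our data are not square integrable. The proof combines random operator bounds on short time intervals with a cancellation in the evolution of the actions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the defocusing, Wick-ordered cubic Schr\"odinger equation
\begin{equation}\label{NLS}\tag{NLS}
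(i\partial_t+\Delta)u=\wick{|u|^2u},\qquad (t,x)\in\R\times\Cy,
\end{equation}
with Dirichlet conditions in the solid cylinder
\[
\Cy=\{y\in\R^2:|y|<\pi\}\times(\R/\ell\Z),\qquad \ell>0 .
\]
We fix $m\in\Z$ and work with functions of the form $e^{im\vartheta}v(r,z)$, in cylindrical coordinates $(r,\vartheta,z)$.

The study of Gibbs measures for Schr\"odinger equations began with Lebowitz--Rose--Speer \cite{LRS88}. Bourgain constructed the corresponding flows on the circle and, for the cubic equation, on $\mathbb T^2$ \cite{Bou94,Bou96}. Higher powers on $\mathbb T^2$ are treated in \cite{DNY24}, and radial data on the disc in \cite{Tzv08,FW25}. In three dimensions, flows are known for a range of Hartree nonlinearities \cite{Bou97,DNY21} and for the cubic wave equation \cite{BDNY24}. For the cubic Schr\"odinger equation the problem is critical for the probabilistic scaling of \cite{DNY22}, and it remains open.

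To our knowledge, the only strong solutions available for that problem are radial. Bourgain--Bulut \cite{BB14} proved almost sure convergence of the Galerkin approximations on the ball, and Burq--Camps--Sun--Tzvetkov \cite{BCST26} obtained local solutions for somewhat rougher radial data. The radial Gibbs measure needs no renormalization and lives just below the scaling-critical space $H^{1/2}$.

Here we solve the problem under axial symmetry alone. The solutions now depend on two space variables, the measure has to be renormalized, and typical data lie half a derivative below scaling.

\subsection{Statement of the main result}

Let $j_n$ be the positive zeros of the Bessel function $J_{|m|}$, and let $\omega_n=(j_n/\pi)^2$. Our symmetry class has the orthonormal basis
\[
\be_a=f_n(r)e^{im\vartheta}e^{ikz},\qquad f_n(r)=c_nJ_{|m|}(j_nr/\pi),\qquad a=(n,k)\in\Z_{\ge1}\times\tfrac{2\pi}{\ell}\Z,
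\]
with $c_n>0$. We have $-\Delta\be_a=|a|^2\be_a$, where $|a|^2:=\omega_n+k^2$. For $u=\sum u_a\be_a$ we set $\|u\|_{H^s}^2=\sum|a|^{2s}|u_a|^2$. The projector onto $\{|a|\le N\}$ is $\Pi_N$, and its range is $\cH_N$.

Let $\mu$ be the law of the Gaussian free field
\begin{equation}\label{data}
\phi=\sum_a\frac{g_a}{|a|}\,\be_a ,
\end{equation}
the $g_a$ being independent standard complex Gaussians. Almost surely, $\phi$ belongs to $H^s$ for all $s<0$ but not to $L^2$. With $\sigma_N=\mathbb E|\Pi_N\phi|^2$ and $v=\Pi_Nu$, put
\[
F_N(u)=(|v|^2-2\sigma_N)v,\qquad G_N(u)=\frac12\int_\Cy\big(|v|^4-4\sigma_N|v|^2+2\sigma_N^2\big).
\]
By Lemma~\ref{lem:gibbs}, $F_N$ converges in $L^2(\mu;H^{-2})$ to a limit $F$, which defines the right-hand side of \eqref{NLS}. Moreover, the probability measures $\nu_N=Z_N^{-1}e^{-G_N}\mu$ converge in total variation to the Gibbs measure $\nu$, which is equivalent to $\mu$.

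The Galerkin approximations are given by
\begin{equation}\label{gal}
(i\partial_t+\Delta)u_N=\Pi_NF_N(u_N),\qquad u_N(t)\in\cH_N,
\end{equation}
with $u_N(0)=\Pi_N\phi$. They are global because the mass is conserved.

\begin{theorem}\label{thm:main}
Let $\ell>0$ and $m\in\Z$. For $\mu$-almost every $\phi$, the sequence $(u_N)_{N\ge1}$ converges in $C([-T,T];H^s)$, for all $T>0$ and $s<0$, to a solution $\Phi^t\phi$ of \eqref{NLS}. The maps $\Phi^t$ preserve $\nu$, and for all $t,t'\in\R$ we have $\Phi^{t+t'}=\Phi^t\circ\Phi^{t'}$ almost everywhere.
\end{theorem}

Theorem~\ref{thm:quant} below adds a rate of convergence, a uniqueness statement and a description of the solution.

Like \cite{BB14}, we use the invariance of $\nu_N$ from the outset, without first building a local theory. In \cite{BB14}, two approximations separate at the exponential rate $C\log N$, which a truncation error $N^{-c}$ can absorb for a short time. In the present problem the resonant interactions alone give the rate $(\log N)^2$, and this is too large for any time interval. Our main estimate shows that nearby typical trajectories nevertheless separate only by a factor $N^{o(1)}$.

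\subsection{Overview of the main ingredients}

This subsection is informal, except for its last paragraph.

\subsubsection{Structure of the nonlinearity}
For $N^{-1}\ll r\ll1$, the variance $\sigma_N$ has size $r^{-1}\log(Nr)$. A potential of this size can be controlled by a smoothing estimate near the axis, with a loss of powers of $\log N$. Most of the linearized nonlinearity oscillates, and gains a power of the frequency. The main exception is the quadratic form
\begin{equation}\label{shear}
w\longmapsto\int_\Cy\Big(2\Re\sum_af_n^2\,\overline{u_a}\,w_a\Big)^2 .
\end{equation}
At $w=u=\Pi_N\phi$ it has the size of $\int\sigma_N^2$, namely $(\log N)^3$, while $\|w\|_{L^2}^2$ has size $\log N$. This explains the rate $(\log N)^2$.

\subsubsection{The variation of the actions}
The form \eqref{shear} sees $w$ only through the variations of the actions $|u_a|^2$, and resonant terms cancel in the time derivative of an action. This cancellation appears in \cite{TT04,OTW20}, and it is used in \cite{BCST26} to remove the logarithm of Bourgain--Bulut. We apply it to the difference of two solutions, and we estimate the variation of the high-frequency actions as a separate unknown.

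\subsubsection{Comparison with the linear flow}
The random estimates have to hold along nonlinear trajectories. We deduce from invariance that the frequencies up to $K$ follow the linear flow, in a weighted uniform norm, for a time $K^{-13/20}$. On such an interval a wave of frequency $K$ crosses the axis many times. This is enough to gain a power of $K$ from counting and from random tensor bounds of the kind introduced in \cite{DNY22}. Time intervals depending on the frequency are a classical device; see for instance \cite{BGT04}.

\subsubsection{Uniqueness and quantitative statement}
We write $S(t)=e^{it\Delta}$, $\Pi_\infty=\mathrm{Id}$ and $F_\infty=F$.

\begin{definition}\label{def:adm}
Let $1\le M\le\infty$. An \emph{admissible solution of level $M$} is a random element $u$ of $C(\R;H^{-2})$ with the following two properties. The laws of the $u(t)$ have densities with respect to $\mu$ which are bounded in $L^2(\mu)$, uniformly in $t$. Almost surely, for all $t$,
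\[
u(t)=S(t)u(0)-i\int_0^tS(t-s)\Pi_MF_M(u(s))\,ds .
\]
\end{definition}

The first property gives a meaning to the integral. Conditions of this type are standard for rough flows \cite{AF09}, and domination by the Gibbs measure serves as a uniqueness class for the Hartree equation in \cite{NZZ26}. We do not assume that $u$ is a function of $u(0)$.

\begin{theorem}[Quantitative statement]\label{thm:quant}
\leavevmode
\begin{enumerate}
\item Let $u$ be an admissible solution of level $\infty$, and let $u_N$ solve \eqref{gal} with $u_N(0)=\Pi_Nu(0)$. Almost surely, for every $T>0$ and all large $N$,
\[
\sup_{|t|\le T}\|\Pi_Nu(t)-u_N(t)\|_{L^2}\le N^{-1/100}.
\]
In particular $u(t)=\Phi^t(u(0))$. If $\phi$ has law $\nu$, then $\Phi^t\phi$ is admissible.
\item The functions $\theta_{n,K}(u)=2\int_\Cy f_n^2(|\Pi_Ku|^2-\sigma_K)$ have limits $\theta_n$ in $L^2(\mu)$ as $K\to\infty$. For $\mu$-almost every $\phi$,
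\[
\Phi^t\phi-\sum_a\exp\Big(-it|a|^2-i\int_0^t\theta_n(\Phi^s\phi)\,ds\Big)\phi_a\be_a\in C(\R;H^{1/10}).
\]
\end{enumerate}
\end{theorem}

\subsection{Further remarks}

\begin{remark}[The problem without symmetry]
We do not solve the problem without symmetry. There the density of the truncated field has size $N$ in the whole domain. Our argument depends on the fact that, under axial symmetry, this size is reached only near the axis.
\end{remark}

\begin{remark}[On the geometry and the exponents]
No arithmetic condition is imposed on $\ell$, because divisor bounds are applied to the transverse eigenvalues only. We do use the conservation of momentum along the axis, so axisymmetric data on the ball are not covered. The exponents have not been optimized.
\end{remark}

\subsection{Organization of the article}
Section~\ref{sec:setup} states the main estimates and derives Theorems~\ref{thm:main} and~\ref{thm:quant}(1) from them. Section~\ref{sec:count} contains the deterministic tools, and Section~\ref{sec:prob} the probabilistic bounds for the linear flow. These bounds are transferred to the nonlinear flow in Section~\ref{sec:multi}, where Theorem~\ref{thm:quant}(2) is also proved. Section~\ref{sec:stab} proves the stability estimate. The appendix treats the eigenfunctions and the Gibbs measure.

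\section{Functional setup, main estimates and proof of the main theorem}\label{sec:setup}

\subsection{Eigenfunction estimates}

For $K\ge1$ and $a_j=(n_j,k_j)$, define
\[
W_K=\min(K,r^{-1}),\qquad
\gamma_{\vec a}=\int_\Cy\be_{a_1}\overline{\be_{a_2}}\be_{a_3}\overline{\be_{a_4}},\qquad
\Omega=|a_1|^2-|a_2|^2+|a_3|^2-|a_4|^2 .
\]

\begin{lemma}\label{lem:eig}
We have $16\,\omega_n=(4n+2|m|-1)^2+O(1)$, $\omega_{n+1}-\omega_n\gtrsim n$ and $f_n^2\lesssim W_n$. The coefficient $\gamma_{\vec a}$ is real and vanishes unless $k_1-k_2+k_3-k_4=0$. Moreover,
\begin{equation}\label{gam}
|\gamma_{\vec a}|\lesssim\log(2\min_jn_j),\qquad
|\gamma_{\vec a}|\lesssim(R/n_4)^2\log(2R)\quad\text{if }n_1,n_2,n_3\le R .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app}. Since $|a|\sim n+|k|$, we have for $K\ge2$
\begin{gather}
\sum_{|a|\le K}|a|^{-2}\lesssim\log K,\qquad
\sup_k\sum_{n:\,|(n,k)|>K/2}|(n,k)|^{-2}\lesssim K^{-1},\label{sums}\\
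\sigma_K\lesssim W_K\log K,\qquad\int_\Cy W_K\lesssim1,\qquad\int_\Cy W_K^2\lesssim\log K.\label{weights}
\end{gather}

\subsection{Notations and parameters}

Fix a small absolute constant $\eps>0$. A constant $C$ appearing in an exponent is absolute, and $\eps$ is chosen small in terms of these constants. Implicit constants may depend on $\eps$, $\ell$, $m$, the time horizon $T$, and the bound on the densities in Definition~\ref{def:adm}.

Throughout, $N$ is a large integer and $L=\log N$. A \emph{scale} is an element of $N2^{\Z}$, and sums over $K$ run over scales. We set
\[
K_0=\text{the smallest scale}\ge L^{10/\eps},\qquad T_K=K^{-13/20},\qquad P_K=\Pi_K-\Pi_{K/2}.
\]
We use the real inner product $\la f,g\ra=\Re\int_\Cy f\bar g$, and $\av$ denotes the mean in $z$. The weighted uniform norm is
\[
[u]_K=\sup_{1\le K'\le K}\|W_{K'}^{-1/2}\Pi_{K'}u\|_{L^\infty},
\]
where $K'$ is real. The supremum is attained among $O(K^2)$ fixed values of $K'$, and
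\begin{equation}\label{bern}
\|\Pi_Ku\|_{L^2}\lesssim[u]_K\lesssim K\|\Pi_Ku\|_{L^2}.
\end{equation}
A probability is \emph{negligible} if it is $O_A(N^{-A})$ for every $A$.

For $M<\infty$, let $\Phi_M^t$ be the flow which solves \eqref{gal} on $\cH_M$ and is linear on the other modes. It preserves $\nu_M$, by Liouville's theorem and conservation of energy. Hence $\Phi_M^t\phi$ is admissible of level $M$ when $\phi$ has law $\nu_M$, uniformly in $M$.

\subsection{Functional spaces}

Let $I$ be an interval with $|I|\le1$. The space $X(I)$ consists of the functions
\[
w(t)=\int_\R e^{it\tau}S(t)\,d\kappa(\tau),\qquad t\in I,
\]
where $\kappa$ is a finite measure with values in $\cH_N$. The norm is the infimum of the total variation of $\kappa$. It controls the norm of $L^\infty(I;L^2)$, and it suffices to check estimates in $X(I)$ on the functions $e^{it\tau}S(t)w_0$. We also set
\[
\|f\|_{Y(I)}=\sup_{J\subset I,\ \tau\in\R}\Big\|\int_Je^{-it\tau}S(-t)f(t)\,dt\Big\|_{L^2},
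\]
where $J$ runs over intervals. If $f$ takes values in $\cH_N$, this is the supremum of $|\int_J\la f,\psi\ra\,dt|$ over $J\subset I$ and $\|\psi\|_{X(I)}\le1$.

\begin{lemma}\label{lem:duh}
Let $t_0$ be the left endpoint of $I$. For $f:I\to\cH_N$ and $B\ge2$,
\[
\Big\|\int_{t_0}^tS(t-s)f(s)\,ds\Big\|_{X(I)}\lesssim(\log B)\|f\|_{Y(I)}+B^{-1/2}\|f\|_{L^2(I\times\Cy)}.
\]
\end{lemma}

\begin{proof}
Let $g(t)=\one_I(t)S(-t)f(t)$. On $I$ we have $\int_{t_0}^tg=\one_{[0,1]}*g$. The norm is therefore $O(\int(1+|\tau|)^{-1}\|\widehat g(\tau)\|_{L^2}\,d\tau)$. Use $\|\widehat g(\tau)\|_{L^2}\le\|f\|_{Y(I)}$ for $|\tau|\le B$, and Cauchy--Schwarz and Plancherel for $|\tau|>B$.
\end{proof}

\subsection{Decomposition of the linearized equation}

For $u,w\in\cH_N$, let $\delta(u,w)=2\Re(\bar uw)$ be the variation of the density. Writing $a=(n,k)$ and $b=(n',k')$, define
\begin{align*}
\varrho(u,w)&=2\Re\sum_{|a|>K_0}f_n^2\,\overline{u_a}w_a,&
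\mathcal B_K(u,w)&=2\Re\sum_{K/2<|a|\le K}\ \sum_{b\ne a,\ k'=k}f_nf_{n'}\,\overline{u_a}w_b .
\end{align*}
These are functions of $r$, and
\begin{equation}\label{avdelta}
\av\delta(u,w)=\av\delta(\Pi_{K_0}u,w)+\varrho(u,w)+\sum_{K_0<K\le N}\mathcal B_K(u,w).
\end{equation}
Let $\mathfrak H$ be the family of real, uniformly bounded Fourier multipliers
\[
h_r(a)=\one_{K_0<|a|\le N}\,f_n(r)^2/W_N(r),\qquad 0\le r\le\pi .
\]
Then
\begin{equation}\label{rho}
\varrho(u,w)(r)=2W_N(r)\la h_ru,w\ra,\qquad
|\varrho(\Pi_Ku,w)|\lesssim W_K\|\Pi_Ku\|_{L^2}\|w\|_{L^2}.
\end{equation}

For a scale $K_0\le K\le N$ and $v=\Pi_Ku$, we introduce two symmetric real-bilinear forms on $\cH_N$:
\begin{align*}
\mathcal A_K(u)[w,\psi]&=\la2(|v|^2-\sigma_K)w+v^2\bar w,\psi\ra,\\
\mathcal P_K(u)[w,\psi]&=\int_\Cy\varrho(v,w)\delta(v,\psi)+\delta(v,w)\varrho(v,\psi)-\varrho(v,w)\varrho(v,\psi).
\end{align*}
The form $\mathcal A_N$ is the linearization of $F_N$. The form $\mathcal P_K$ collects the terms in which a high mode of $u$ is paired with $w$ or $\psi$. Since $\mathcal P_{K_0}=0$,
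\begin{equation}\label{decomp}
\mathcal A_N=\mathcal A_{K_0}+\mathcal P_N+\sum_{K_0<K\le N}\mathcal R_K,\qquad
\mathcal R_K:=(\mathcal A_K-\mathcal P_K)-(\mathcal A_{K/2}-\mathcal P_{K/2}).
\end{equation}

The last object governs the actions. For $h\in\mathfrak H$, define $\mathcal C_h^K(u)\in\cH_K$ by
\begin{equation}\label{defC}
\la\mathcal C_h^K(u),w\ra=\mathcal A_K(u)[ihv,w]-\la ihF_K(u),w\ra-\int_\Cy\delta(ihv,v)\varrho(v,w),\qquad w\in\cH_K .
\end{equation}
We have $\mathcal C_h^{K_0}=0$, and we put $\mathcal C_{h,K}=\mathcal C_h^K-\mathcal C_h^{K/2}$.

\subsection{Good solutions and the main estimates}

\begin{definition}
A solution $u$ of \eqref{gal} is \emph{good} on an interval $I_*$ if
\begin{equation}\label{G1}
\|u(t)\|_{L^2}\le L^{3/5},\qquad[u(t)]_N\le L^3\qquad(t\in I_*),
\end{equation}
and if the following bounds hold for all intervals $I\subset I_*$ with $|I|\le1$, all scales $K_0<K\le N$, all $h\in\mathfrak H$, $\zeta\in\{u,ihu\}$, $r\in[0,\pi]$, $\tau\in\R$ and $w,\psi\in X(I)$:
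\begin{align}
\Big|\int_I\mathcal R_K(u)[w,\psi]\,dt\Big|&\le K^{-1/100}\|w\|_{X(I)}\|\psi\|_{X(I)},\label{G2}\\
\Big|\int_Ie^{it\tau}\mathcal B_K(\zeta,w)(r)\,dt\Big|&\le K^{-1/100}W_N(r)\|w\|_{X(I)},\label{G3}\\
\|\mathcal C_{h,K}(u)\|_{Y(I)}&\le K^{-1/100}.\label{G4}
\end{align}
\end{definition}

\begin{proposition}[Random estimates]\label{prop:random}
Fix $T>0$.
\begin{enumerate}
\item[(A)] The solution $\Pi_N\Phi_N^t\phi$ is good on $[-T,T]$ outside a set of negligible $\mu$-measure.
\item[(B)] If $u$ is admissible of level $M$, then for every large finite $K\le M$,
\[
\mathbb P\Big(\sup_{|t|\le T}[u(t)]_K>(\log K)^3\Big)\le e^{-(\log K)^4}.
\]
\item[(C)] Let $u$ be admissible of level $M\in\{2N,\infty\}$, and let $I\subset[-T,T]$ have length $N^{-1/2}$. Outside an event of negligible probability, $E=\Pi_N(F_M(u)-F_N(u))$ satisfies
\[
\|E\|_{Y(I)}\le N^{-0.524},\qquad\|E\|_{L^2(I\times\Cy)}\le N^2 .
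\]
\end{enumerate}
\end{proposition}

\begin{proposition}[Stability]\label{prop:stab}
Let $I_*=[t_0,t_1]\subset[-T,T]$, and let $u,u':I_*\to\cH_N$ satisfy $[u(t)]_N,[u'(t)]_N\le L^3$. Assume that $u$ solves \eqref{gal}, and that $u'$ solves \eqref{gal} with an extra term $E\in L^2(I_*;\cH_N)$ on the right-hand side. Put $w=u'-u$.
\begin{enumerate}
\item[(A)] If $|I_*|\le L^{-20}$, then
\[
\|w\|_{X(I_*)}\lesssim\|w(t_0)\|_{L^2}+L\|E\|_{Y(I_*)}+N^{-5}\|E\|_{L^2(I_*\times\Cy)}.
\]
\item[(B)] Assume that $E=0$, that $u$ is good and satisfies $[u(t)]_{K_0}\le2(\log K_0)^3$ on $I_*$, and that $\|w(t_0)\|_{L^2}\le N^{-0.51}$. Then
\[
\sup_{I_*}\|w\|_{L^2}\le\exp(L^{19/20})\,\|w(t_0)\|_{L^2}.
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:quant}(1) assuming the main estimates}

We treat positive times; the argument for negative times is the same.

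\medskip\noindent\textbf{Step 1: comparison with the truncated flow.}
Let $u$ be admissible of level $M\in\{2N,\infty\}$. We claim that, outside an event of negligible probability,
\begin{equation}\label{claim}
\sup_{[0,T+1]}[u]_{K_0}\le\tfrac32(\log K_0)^3
\ \Longrightarrow\
\sup_{0\le t\le T}\|\Pi_N(u(t)-\Phi_N^tu(0))\|_{L^2}\le N^{-1/100}.
\end{equation}
We use the telescoping argument familiar from the numerical analysis of differential equations. Let $t_j=jN^{-1/2}$ for $0\le j\le j_*$, with $T\le t_{j_*}\le T+1$, and set $v_j(t)=\Pi_N\Phi_N^{t-t_j}u(t_j)$.

By admissibility and Proposition~\ref{prop:random}, we may assume that every $v_j$ is good on $[0,T+1]$, that $[u]_N\le L^3$ there, and that the bounds (C) hold on every $[t_j,t_{j+1}]$. Proposition~\ref{prop:stab}(A) then gives
\begin{equation}\label{onestep}
\sup_{[t_j,t_{j+1}]}\|\Pi_Nu-v_j\|_{L^2}\le N^{-0.52}.
\end{equation}
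We show by descending induction on $j$ that
\[
\sup_{[t_j,t_{j_*}]}\|\Pi_Nu-v_j\|_{L^2}\le(j_*-j)\exp(L^{19/20})N^{-0.52}.
\]
The right-hand side is at most $N^{-1/100}$, and the case $j=j_*$ is trivial. Suppose the bound holds for $j+1$. By \eqref{bern} and the hypothesis in \eqref{claim}, we have $[v_{j+1}]_{K_0}\le2(\log K_0)^3$ on $[t_{j+1},t_{j_*}]$. By \eqref{onestep}, Proposition~\ref{prop:stab}(B) applies to the pair $v_{j+1},v_j$ on that interval, and it gives the bound for $j$. The case $j=0$ is \eqref{claim}.

\medskip\noindent\textbf{Step 2: the dyadic limit.}
Let $N$ be a power of two, and let $A_N$ be the set of data for which
\[
\sup_{[0,T]}\|\Pi_Nu_{2N}-u_N\|_{L^2}>N^{-1/100}.
\]
Step 1 and Proposition~\ref{prop:random}(B) give $\nu_{2N}(A_N)\lesssim L^{-2}$. Hence $\mu(A_N\cap\{G_{2N}\le R\})\lesssim e^RL^{-2}$, which is summable over dyadic $N$. The dyadic sequence $G_N$ is almost surely bounded, by Lemma~\ref{lem:gibbs}. Almost every $\phi$ therefore lies in finitely many $A_N$.

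By conservation of mass, $\|(1-\Pi_N)u_{2N}\|_{H^s}\le N^s\|\Pi_{2N}\phi\|_{L^2}$ for $s<0$, and this is almost surely summable. The dyadic sequence $u_N$ thus has a limit $u=\Phi^t\phi$ in $C([0,T];H^s)$.

For $\varphi$ bounded and continuous on $H^{-2}$ we have $\int\varphi(u_N(t))\,d\nu_N=\int\varphi(\Pi_N\phi)\,d\nu_N$. Letting $N\to\infty$ shows that $\Phi^t$ preserves $\nu$. To pass to the limit in the equation, write
\[
F_N(u_N)-F(u)=(F_N-F_K)(u_N)+\big(F_K(u_N)-F_K(u)\big)+(F_K-F)(u),
\]
and measure each term in $L^1([0,T];H^{-2})$. The middle term tends to zero almost surely for fixed $K$. By invariance and Lemma~\ref{lem:gibbs}, the other two have mean $O(K^{-1/4})$ for $N\ge K$, under $\nu_N$ and $\nu$ respectively. As $\nu_N\to\nu$ in total variation, $F_N(u_N)\to F(u)$ in $\nu$-probability. Thus $u$ solves \eqref{NLS}, and it is admissible under $\nu$.

\medskip\noindent\textbf{Step 3: the full sequence and uniqueness.}
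Let $u$ be any admissible solution of level $\infty$. Apply Proposition~\ref{prop:random}(B) along powers of two, and recall that $[u]_K$ increases with $K$. Almost surely, the hypothesis in \eqref{claim} holds for all large $N$. Step 1 and the Borel--Cantelli lemma now give the estimate in Theorem~\ref{thm:quant}(1).

For $u=\Phi^t\phi$, this estimate proves the convergence of the full sequence. For general $u$ it gives $u(t)=\Phi^t(u(0))$. The group law is this identity for the admissible solution $t\mapsto\Phi^{t+t'}\phi$. \qed

\section{Counting and Strichartz-type estimates}\label{sec:count}

\subsection{Counting estimates}

\begin{lemma}\label{lem:count}
Let $K,\Lambda\ge1$ and $p,\xi\in\R$, and fix a sign $\pm$. There are $O(K^{1+\eps}\Lambda)$ pairs $a=(n,k)$, $b=(n',k')$ such that
\[
|a|\le K,\qquad k\pm k'=p,\qquad\big||a|^2\pm|b|^2-\xi\big|\le\Lambda,
\]
provided that $a=b$ is excluded when the sign is $-$. Also, $\#\{n:|\omega_n-\xi|\le\Lambda\}\lesssim\Lambda^{1/2}$.
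\end{lemma}

\begin{proof}
Fix one of the $O(K)$ values of $k$, which determines $k'$. Put $x=4n+2|m|-1$ and $y=4n'+2|m|-1$. By Lemma~\ref{lem:eig}, the integer $d=x^2\pm y^2$ takes $O(\Lambda)$ values.

If $0<|d|\le K^{10}$, the divisor bound in $\Z$ or $\Z[i]$ leaves $O(K^\eps)$ pairs $(x,y)$. If $|d|>K^{10}$, then $y^2=|d|+O(K^2)$ leaves $O(1)$ pairs.

If $d=0$, the sign is $-$ and $n=n'$, so that $|p|\ge2\pi/\ell$. In this case $|a|^2-|b|^2=2pk-p^2$ restricts $k$ to $O(\Lambda)$ values, while $n$ takes $O(K)$ values. The last assertion follows from the gaps between the $\omega_n$.
\end{proof}

\subsection{Strichartz-type estimates}

\begin{lemma}\label{lem:str}
Let $\|w\|_{X(I)}\le1$. For all $r\in[0,\pi]$ and $K\ge2$,
\begin{align}
\int_I\int_0^\ell|w|^2\,dz\,dt&\lesssim1+|I|\,W_N(r),\label{S1}\\
\int_I\int_\Cy W_K|w|^2&\lesssim|I|^{1/2}\log K,\label{S2}\\
\int_I\int_\Cy r^{-1}W_K^{1/2}|w|&\lesssim|I|^{3/4}\log K,\label{S3}\\
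\|w\|_{L^4(I\times\Cy)}^2&\lesssim N^{1/2+\eps}.\label{S4}
\end{align}
\end{lemma}

\begin{proof}
We may take $w=S(t)w_0$. The inequality of Montgomery--Vaughan \cite{MV74} bounds $\int_I|\sum\alpha_ne^{-it\omega_n}|^2dt$ by $\sum(|I|+3\pi/d_n)|\alpha_n|^2$, where $d_n$ is the distance from $\omega_n$ to the other frequencies. Hence
\begin{equation}\label{MV}
\int_I\Big|\sum_n\alpha_ne^{-it\omega_n}\Big|^2dt\lesssim\sum_n(|I|+n^{-1})|\alpha_n|^2 .
\end{equation}
Together with Plancherel's theorem in $z$ and $f_n^2\lesssim\min(n,W_N)$, this gives \eqref{S1}.

For the next two bounds, split the cylinder at $r_0=|I|^{1/2}$. Use \eqref{S1} for $r\le r_0$, and the $L^2$ norm for $r>r_0$. The left-hand side of \eqref{S2} is bounded by a constant times
\[
\int_0^{r_0}W_K(r+|I|)\,dr+|I|r_0^{-1}\lesssim|I|^{1/2}+|I|\log K .
\]
By Cauchy--Schwarz, the left-hand side of \eqref{S3} is bounded by a constant times
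\[
|I|^{1/2}\int_0^{r_0}W_K^{1/2}\big(1+|I|^{1/2}r^{-1/2}\big)\,dr+|I|r_0^{-1/2}\lesssim|I|^{3/4}+|I|\log K .
\]

Finally, fix $r$ and expand $w^2$. Group the pairs $(a,b)$ according to $k+k'$ and to the integer part of $|a|^2+|b|^2$. The groups are almost orthogonal in $L^2_{t,z}$, and each has $O(N^{1+\eps})$ elements by Lemma~\ref{lem:count}. Thus $\iint|w|^4\,dz\,dt\lesssim N^{1+\eps}W_N(r)^2$, and \eqref{S4} follows from \eqref{weights}.
\end{proof}

\section{Probabilistic bounds for the linear flow}\label{sec:prob}

In this section $\phi$ is given by \eqref{data}, $K>K_0$ is a scale, and $\Lambda=T_K^{-1}=K^{13/20}$. For a random variable $Z\ge0$ and a number $y>0$, we write $Z\prec y$ if
\[
\|Z\|_{L^q}\lesssim_AK^{C\eps}y\qquad\text{for }q=AK^\eps\text{ and every fixed }A\ge1 .
\]
This relation is stable under products. Since $L^{10}\le K^\eps$, it absorbs powers of $L$ and of $\log K$. By Markov's inequality, it implies that $Z\le K^{(C+1)\eps}y$ with probability at least $1-e^{-K^\eps}$.

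\subsection{Moment bounds}

By hypercontractivity, a Hilbert-valued Gaussian polynomial $Z$ of degree $d$ satisfies $\|Z\|_{L^q}\lesssim_dq^{d/2}\|Z\|_{L^2}$ for $q\ge2$.

Suprema over parameters are handled by a net. Let $Z(p)$ be a random function on a subset of $[-R_*,R_*]^d$ whose $C^{1/2}$ seminorm has $L^q$ norm at most $R_*$. If $q\ge\log R_*$, a net of mesh $R_*^{-4}$ gives
\begin{equation}\label{net}
\big\|\sup_p|Z(p)|\big\|_{L^q}\lesssim_d\sup_p\|Z(p)\|_{L^q}+R_*^{-1}.
\end{equation}
Below, the parameters are the endpoints of an interval $J\subset[0,T_K]$, a radius $r$, the index of a multiplier in $\mathfrak H$, and a modulation $\tau$. All sums have polynomially many terms, with polynomially bounded Lipschitz constants. So \eqref{net} applies with $R_*$ a large fixed power of $N+K$. We always have
\begin{equation}\label{osc}
\Big|\int_Je^{it(\tau-\Omega)}dt\Big|\lesssim\frac{T_K}{1+|\tau-\Omega|/\Lambda},
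\end{equation}
and this disposes of $|\tau|>R_*$, because $|\Omega|\lesssim(N+K)^2$. It therefore suffices to prove the estimates of this section for fixed values of the parameters.

Recall the Wick product
\[
\wick{u_{a_1}\overline{u_{a_2}}u_{a_3}}=u_{a_1}\overline{u_{a_2}}u_{a_3}-|a_2|^{-2}\big(\one_{a_1=a_2}u_{a_3}+\one_{a_3=a_2}u_{a_1}\big).
\]
The coefficient $F_K(u)_{a_4}$ is the sum of $\gamma_{\vec a}\wick{u_{a_1}\overline{u_{a_2}}u_{a_3}}$ over $|a_1|,|a_2|,|a_3|\le K$.

\begin{definition}\label{def:block}
A \emph{non-resonant block} of scale $K$ is a map of the form
\[
\mathcal N(u)_{a_4}=\sum_{a_1,a_2,a_3}\beta_{\vec a}\,\gamma_{\vec a}\wick{u_{a_1}\overline{u_{a_2}}u_{a_3}}
+\sum_{a_1}\beta'_{a_1a_4}\gamma_{a_1a_4a_4a_4}|a_4|^{-2}u_{a_1}.
\]
Here $\beta$ and $\beta'$ are $O(1)$, and are supported where the largest modulus of their indices lies in $(K/2,K]$. We also require that $\beta_{\vec a}=0$ whenever $|a_4|>K/2$ and exactly one of $a_1,a_3$ equals $a_4$.
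\end{definition}

\begin{lemma}\label{lem:cubic}
Every non-resonant block satisfies $\|\mathcal N(S(t)\phi)\|_{Y([0,T_K])}\prec T_KK^{-1/8}$.
\end{lemma}

\begin{proof}
By hypercontractivity, it suffices to estimate second moments. At a fixed time, the linear term and the terms with $a_1=a_3=a_4$ have second moment bounded by a constant times
\begin{equation}\label{degenerate}
(\log K)^2\sum_{k=k',\ K/2<\max(|a|,|b|)\le K}|a|^{-2}|b|^{-2}\lesssim K^{-1}(\log K)^3,
\end{equation}
by \eqref{sums}. This is more than enough.

By \eqref{osc}, the time integral of the other terms has second moment bounded by a constant times
\[
T_K^2\sum_{\vec a}\frac{|\beta_{\vec a}\gamma_{\vec a}|^2}{|a_1|^2|a_2|^2|a_3|^2}\,\big(1+|\tau-\Omega|/\Lambda\big)^{-2}.
\]
Let $a_j$ have the largest modulus among $a_1,a_2,a_3$, and localize to $|a_j|\sim R$. If $j\ne2$, then $a_j\ne a_4$. Indeed, $a_j=a_4$ would force $|a_4|>K/2$, and hence $a_1=a_3=a_4$.

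Suppose first that $R\ge K^{9/10}$. Fix the two other inputs, and apply Lemma~\ref{lem:count} to $(a_j,a_4)$ on each interval of length $\Lambda$ for $\Omega$. With \eqref{sums}, the sum is $O(K^{C\eps}R^{-1}\Lambda)=O(K^{-1/4+C\eps})$.

Suppose next that $R<K^{9/10}$. Then $|a_4|>K/2$ and $|k_4|\lesssim R$, so $n_4\gtrsim K$. By \eqref{gam}, $|\gamma_{\vec a}|\lesssim K^{-1/5}\log K$. The sum of the last factor over $n_4$ is $O(1)$, because the gaps between the $\omega_{n_4}$ exceed $\Lambda$. The sum is therefore $O(K^{-2/5+C\eps})$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $K\le N$. With the supremum taken over $\zeta\in\{\phi\}\cup i\mathfrak H\phi$, over $J\subset[0,T_K]$, $r$, $\tau$, and over $\|w\|_{X(J)}\le1$,
\[
\sup\,W_N(r)^{-1}\Big|\int_Je^{it\tau}\mathcal B_K(S(t)\zeta,w)(r)\,dt\Big|\prec T_KK^{-1/8}.
\]
\end{lemma}

\begin{proof}
We have to bound the $\ell^2_b$ norm of
\[
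W_N(r)^{-1}\sum_{a\ne b,\ k=k',\ K/2<|a|\le K}f_n(r)f_{n'}(r)\,\overline{\zeta_a}\int_Je^{it(\tau+|a|^2-|b|^2)}dt,\qquad|b|\le N .
\]
By \eqref{osc} and Lemma~\ref{lem:count}, its second moment is $O(T_K^2K^{-1+\eps}\Lambda)=O(T_K^2K^{-7/20+\eps})$.
\end{proof}

\subsection{Random operator estimates}

We need the following case of the random tensor estimate of \cite{DNY22}. The short proof follows \cite{BLNH25,Kan25}.

\begin{lemma}\label{lem:tensor}
Let $(H_{acbd})$ be an array in which each index takes at most $D$ values. Fix two signs, and write $g^+=g$, $g^-=\bar g$. For $q\ge2+\log D$, the operator norm of the matrix
\[
\sum_{a,c}H_{acbd}\big(g_a^\pm g_c^\pm-\mathbb E\,g_a^\pm g_c^\pm\big)
\]
has $L^q$ norm $O(q\|H\|_*)$. Here $\|H\|_*$ is the largest of the four operator norms of $H$ obtained by putting $b$ and $d$ on opposite sides, and each of $a,c$ on either side.
\end{lemma}

\begin{proof}
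Write the matrix as $Q(g,g)-\mathbb EQ(g,g)$, with $Q$ real-bilinear, and let $g'$ be an independent copy of $g$. By Jensen's inequality it suffices to bound
\[
Q(g,g)-Q(g',g')=Q(\xi,\eta)+Q(\eta,\xi),
\]
where $\xi=(g+g')/\sqrt2$ and $\eta=(g-g')/\sqrt2$ are independent.

The non-commutative Khintchine inequality \cite[\S9.8]{Pis03} states the following. If $q$ is at least a constant times the logarithm of the dimension, the norm of a Gaussian series with matrix coefficients $A_j$ is bounded in $L^q$ by
\[
C\sqrt q\,\max\Big(\Big\|\sum A_j^*A_j\Big\|,\Big\|\sum A_jA_j^*\Big\|\Big)^{1/2}.
\]
The two quantities are the norms of the block column and the block row formed by the $A_j$. Apply this inequality to the real and imaginary parts of $\xi$, and then of $\eta$.
\end{proof}

\begin{proposition}\label{prop:op}
Let $K\le N$. With the supremum taken over $J\subset[0,T_K]$ and over $w,\psi$ in the unit ball of $X(J)$,
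\[
\sup\Big|\int_J\mathcal R_K(S(t)\phi)[w,\psi]\,dt\Big|\prec T_KK^{-1/80}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the coefficients.}
Let $p_{ij}=\one_{a_i=a_j}\one_{|a_i|>K_0}$, and abbreviate $v_{a_j}$ to $v_j$. Expanding the definitions, and symmetrizing the second sum in $a_1,a_3$, we find
\[
(\mathcal A_K-\mathcal P_K)[w,\psi]=\Re\sum_{\vec a}\gamma_{\vec a}\big(2\beta^{(1)}v_1\bar v_2w_3\bar\psi_4+\beta^{(2)}v_1\bar w_2v_3\bar\psi_4\big)-2\la\sigma_Kw,\psi\ra,
\]
where
\[
\beta^{(1)}=(1-p_{23})(1-p_{14}),\qquad
\beta^{(2)}=(1-p_{12})(1-p_{34})+(1-p_{23})(1-p_{14})-1 .
\]
In $\mathcal R_K$, call $a,c$ the two Gaussian indices, with $|c|\le|a|$. We treat separately the possible positions of $a$. Then $K_0\le K/2<|a|\le K$.

Suppose that $a$ equals a non-Gaussian index whose position has the opposite parity. Then $\beta^{(1)}=0$ in the first sum. In the second sum, $\beta^{(2)}=0$ unless three of the four indices equal $a$. Similarly, the expectation of the first sum combines with $\sigma_K-\sigma_{K/2}$ to give the coefficient $\beta^{(1)}-1$, which vanishes unless three indices equal $a$. We call a term \emph{degenerate} if three of its indices equal $a$.

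Take $w$ and $\psi$ to be modulated linear solutions, and split the range of $\Omega$ into $O(N^2)$ intervals of length $\Lambda$. By \eqref{osc}, the factors produced by the time integral add up to $O(LT_K)$. Also $|\gamma_{\vec a}|\lesssim L$. By Lemma~\ref{lem:tensor}, it remains to prove
\begin{equation}\label{goal}
\|H\|_*^2\lesssim K^{-1+C\eps}\Lambda^{3/2}=K^{-1/40+C\eps}
\end{equation}
for arrays with $|H_{acbd}|\le|a|^{-1}|c|^{-1}$, and the same bound for the squared norm of the expectation. The arrays are supported where momentum is conserved, where $\Omega$ lies in a fixed interval of length $\Lambda$, and where the coefficient $\beta^{(1)}$ or $\beta^{(2)}$ is non-zero.

\emph{Step 2: degenerate terms.}
We use the Hilbert--Schmidt norm. The fourth index has the same axial frequency as $a$. If it is Gaussian, the sum of squares is $O(K^{-1}\log K)$, as in \eqref{degenerate}. Otherwise it takes $O(\Lambda^{1/2})$ values, and the sum of squares is $O(\Lambda^{1/2}\sum_a|a|^{-4})=O(K^{-2}\Lambda^{1/2})$. The second bound also covers the expectation.

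\emph{Step 3: the other terms.}
We use the following form of Schur's test, which follows from Cauchy--Schwarz. If $|H_{xy}|\le\alpha_x\alpha'_y\one_\Gamma(x,y)$, then
\[
\|H\|^2\le\Big(\sup_y\sum_x\alpha_x^2\one_\Gamma\Big)\Big(\sup_x\sum_y(\alpha'_y)^2\one_\Gamma\Big).
\]
In each of the four norms, name the non-Gaussian indices so that $b$ lies on the same side as $a$. By Step 1, $a\ne b$ if their positions have opposite parity. Lemma~\ref{lem:count} therefore gives
\[
\sup_{c,d}\sum_{a,b}|a|^{-2}\one_\Gamma\lesssim K^{-1+\eps}\Lambda,\qquad
\sup_{a,b,c}\sum_d\one_\Gamma\lesssim\Lambda^{1/2}.
\]
The index $c$ contributes $\sum_c|c|^{-2}\lesssim\log K$, on whichever side it lies. This proves \eqref{goal}.
\end{proof}

\section{Multilinear estimates along the nonlinear flow}\label{sec:multi}

Let $u$ be admissible of level $M$. By Cauchy--Schwarz, every function $Z$ satisfies
\begin{equation}\label{transfer}
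\|Z(u(t))\|_{L^q(\mathbb P)}\lesssim\|Z\|_{L^{2q}(\mu)}.
\end{equation}
For a scale $K_0<K\le M$, we call the intervals $[jT_K,(j+1)T_K)$ \emph{windows}. On each window we set
\[
u^\flat(t)=S(t-jT_K)\,u(jT_K).
\]
By \eqref{transfer}, the bounds of Section~\ref{sec:prob} hold for $u^\flat$ on every window.

\subsection{Comparison with the linear flow}

\begin{proof}[Proof of Proposition~\ref{prop:random}(B)]
For $K'\le K$, the Gaussian variable $W_{K'}^{-1/2}\Pi_{K'}\phi(x)$ has variance $O(\log K)$. By Lemma~\ref{lem:gibbs} and \eqref{transfer}, each coefficient of $F_M(u(t))$ has $L^q$ norm $O(q^{3/2})$. The equation then bounds the $C^{1/2}$ seminorm of $W_{K'}^{-1/2}\Pi_{K'}u$ in $(t,x)$ by $q^{3/2}K^C$, in $L^q$.

So \eqref{net}, with $R_*=K^C$ and $q=(\log K)^4$, bounds $\sup_t[u(t)]_K$ in $L^q$ by $O((\log K)^{5/2})$. Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:compare}
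With suprema over $|t|\le T$ and $h\in\mathfrak H\cup\{\mathrm{Id}\}$,
\[
\sup\,[hu(t)]_K\prec1,\qquad\sup\,[h(u-u^\flat)(t)]_K\prec K^{-3/20}.
\]
\end{lemma}

\begin{proof}
The preceding proof, with $h$ as a further parameter, gives the first bound. It also shows that, for the second, we may fix the window, $K'\le K$, $t$, $x$ and $h$.

By Duhamel's formula, \eqref{transfer} and hypercontractivity,
\[
\|h\Pi_{K'}(u-u^\flat)(t,x)\|_{L^q}\lesssim q^{3/2}\int_0^{T_K}V(s)^{1/2}ds,\qquad
V(s)=\mathbb E\big|S(s)h\Pi_{K'}F_M(\phi)(x)\big|^2 .
\]
Put $a_4=(n,k_1-k_2+k_3)$. By orthogonality of the Wick products,
\[
V(s)\lesssim\sum_{a_1,a_2,a_3}\frac1{|a_1|^2|a_2|^2|a_3|^2}\Big|\sum_{n:\,|a_4|\le K'}\gamma_{\vec a}\,h(a_4)f_n(r)e^{-is\omega_n}\Big|^2 .
\]
By \eqref{MV} and \eqref{gam}, the time integral of the last factor is $O(KT_KW_{K'}(\log K)^2)$, since $KT_K\ge\log K$.

Only triples with $|k_1-k_2+k_3|\le K$ contribute. By \eqref{sums}, those whose largest modulus is $\sim R>K$ have total weight $O(KR^{-1}(\log R)^2)$. The total weight is thus $O((\log K)^3)$. By Cauchy--Schwarz,
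\[
\int_0^{T_K}V^{1/2}\lesssim T_KK^{1/2}W_{K'}^{1/2}(\log K)^{5/2},
\]
and $T_KK^{1/2}=K^{-3/20}$.
\end{proof}

With the same suprema, define
\[
\eta_K=(\log K)^3\,\sup\big(1+[hu]_K+[hu^\flat]_K\big)^2\,\sup\,[h(u-u^\flat)]_K .
\]
Lemma~\ref{lem:compare} gives $\eta_K\prec K^{-3/20}$.

\subsection{Proof of Proposition~\ref{prop:random}(A)}

Let $\phi$ have law $\nu_N$, let $u=\Phi_N^t\phi$, and let $K_0<K\le N$.

\medskip\noindent\textbf{Step 1: replacing $u$ by $u^\flat$.}
We claim that this replacement changes the best constants in \eqref{G2}--\eqref{G4} by $O(\eta_K)$. Each difference is a sum of multilinear terms with one factor $u-u^\flat$. If $v$ is a factor truncated at $K$ or $K/2$, then by \eqref{bern} and \eqref{rho},
\[
|v|\le[v]_KW_K^{1/2},\qquad\|v\|_{L^2}\lesssim[v]_K,\qquad|\varrho(v,w)|\lesssim[v]_KW_K\|w\|_{L^2}.
\]
For \eqref{G2}, the claim follows from these bounds, \eqref{S2} and \eqref{weights}. For \eqref{G3}, use \eqref{S1} and the identity
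\[
\mathcal B_K(v,w)=\av\delta(P_Kv,w)-\varrho(P_Kv,w).
\]
For \eqref{G4}, the first two terms of \eqref{defC} change by a bounded multiplier applied to a function of size $O(\eta_KW_K^{3/2}/\log K)$. This is handled by \eqref{S3}. The third term changes by $O(\eta_K)$ in $L^2$, by \eqref{weights}.

\medskip\noindent\textbf{Step 2: the bounds for $u^\flat$.}
Write $h_j=h(a_j)$. Expanding \eqref{defC} gives
\[
\mathcal C_h^K(u)_{a_4}=i\sum_{a_1,a_2,a_3}\gamma_{\vec a}(h_1-h_2+h_3-h_4)\big(\wick{u_1\bar u_2u_3}-(p_{14}+p_{34})u_1\bar u_2u_3\big),
\]
with all four indices of modulus at most $K$. Express the last product as a Wick product plus contractions. A contraction of the two indices not paired by $p_{14}$ or $p_{34}$ has $h_1-h_2+h_3-h_4=0$. The other contractions have three indices equal to $a_4$. Finally, the Wick product carries the factor $1-p_{14}-p_{34}$. Hence $\mathcal C_{h,K}$ is a non-resonant block.

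Apply Proposition~\ref{prop:op} and Lemmas~\ref{lem:cubic} and~\ref{lem:B} on each of the $O(T_K^{-1})$ windows, using \eqref{net} for the supremum over $h$. Together with Step 1, this shows that the best constants in \eqref{G2}--\eqref{G4} are $\prec K^{-1/80}$.

\medskip\noindent\textbf{Step 3: return to $\mu$.}
Let $A$ be the set on which one of \eqref{G2}--\eqref{G4}, or the second bound in \eqref{G1}, fails. Step 2 and part (B) give $\nu_N(A)\lesssim e^{-L^4}$. Since $G_N$ is a polynomial of degree four which is bounded in $L^2(\mu)$,
\[
\mu(A)\lesssim e^{L^3}\nu_N(A)+\mu(G_N>L^3)\lesssim e^{-cL^{3/2}}.
\]
The conserved mass $\|\Pi_N\phi\|_{L^2}^2$ is quadratic, with mean $O(L)$ and bounded variance under $\mu$. It exceeds $L^{6/5}$ with probability $O(e^{-cL^{6/5}})$. Both probabilities are negligible. \qed

\subsection{Proof of Proposition~\ref{prop:random}(C)}

We have
\[
E=\sum_{N<K\le M}\Pi_N(F_K-F_{K/2})(u).
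\]
If $M=\infty$, the series converges almost surely in $L^2(I\times\Cy)$, by Lemma~\ref{lem:gibbs}. Each term is a non-resonant block, because $|a_4|\le N\le K/2$.

The interval $I$ meets $O(|I|/T_K)$ windows. Use Lemma~\ref{lem:cubic} for $u^\flat$, and \eqref{S3} for the difference. This gives
\[
\|\Pi_N(F_K-F_{K/2})(u)\|_{Y(I)}\prec|I|K^{-1/8}+|I|^{3/4}K^{-3/20}.
\]
Outside an event of probability $\sum_{K>N}e^{-K^\eps}$, summation yields $\|E\|_{Y(I)}\le N^{-21/40+C\eps}\le N^{-0.524}$. The second bound holds because $E$ has $O(N^2)$ coefficients, each with $L^q$ norm $O(q^{3/2})$ at every time. \qed

\subsection{Proof of Theorem~\ref{thm:quant}(2)}

As in \eqref{degenerate}, $\|\theta_{n,K'}-\theta_{n,K}\|_{L^2(\mu)}\lesssim K^{-1/4}$ for $K'\ge K$, uniformly in $n$. Thus the $\theta_n$ exist, and they form a bounded family in the second Wiener chaos.

Let $u=\Phi^t\phi$, with $\phi$ of law $\nu$. For $K$ a power of two, put
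\[
\mathcal F^K(u)=\Pi_KF_K(u)-\sum_{|a|\le K}\theta_{n,K}(u)u_a\be_a,\qquad\mathcal F_K=\mathcal F^K-\mathcal F^{K/2}.
\]
The map $\mathcal F_K$ is a non-resonant block, with $\beta=1-\one_{a_1=a_4}-\one_{a_3=a_4}$ on its support. We use the preceding estimates with $N=K$. Replacing $u$ by $u^\flat$ costs $O(\eta_K)$, exactly as for \eqref{G4}. Therefore $\|\mathcal F_K(u)\|_{Y(I)}\prec K^{-1/8}$ on unit intervals. We also have $\int_{-T}^T\max_{|a|\le K}|\theta_n(u)|\,dt\prec1$.

Set $\Theta_n(t)=\int_0^t\theta_n(u(s))\,ds$. Almost surely, each mode satisfies
\[
e^{it|a|^2+i\Theta_n(t)}u_a(t)=\phi_a-i\int_0^te^{i\Theta_n(s)}e^{is|a|^2}\Big(\mathcal F^1(u)+\sum_{K\ge2}\mathcal F_K(u)\Big)_a\,ds .
\]
In the $K$-th term, integrate by parts and differentiate $e^{i\Theta_n}$. Its norm in $C([-T,T];\ell^2_a)$ is then $\prec K^{-1/8}$, and it is supported in $\{|a|\le K\}$. By the Borel--Cantelli lemma, the series converges almost surely in $C([-T,T];H^{1/10})$. \qed

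\section{Proof of Proposition~\ref{prop:stab}}\label{sec:stab}

\subsection{Proof of (A)}

We have $|F_N(u')-F_N(u)|\lesssim L^6W_N|w|$. By \eqref{S2} and Lemma~\ref{lem:duh} with $B=N^{10}$, the Duhamel integral of this term has norm
\[
O\big(L^8|I_*|^{1/2}+N^{-3}\big)\|w\|_{X(I_*)}.
\]
It can be absorbed on the left. The same lemma bounds the contribution of $E$. \qed

\subsection{Proof of (B)}

By a continuity argument, we may assume that $\|w\|_{L^2}\le N^{-0.505}$ on $I_*$, since the conclusion strictly improves this bound. We measure the variation of the actions by
\[
D(t)=\sup_{h\in\mathfrak H}|\la hu(t),w(t)\ra| .
\]
Fix $I=[t',t'']\subset I_*$ with $|I|\le L^{-9/10}$, and put
\[
\mathsf x=\|w\|_{X(I)},\qquad\mathsf d=\sup_ID,\qquad L_0=\log K_0\lesssim\log L .
\]

\medskip\noindent\textbf{Step 1: preliminary bounds.}
Since $|F_N(u)|\lesssim L^9W_N^{3/2}$, estimate \eqref{S3} and Lemma~\ref{lem:duh} give
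\begin{equation}\label{uX}
\|u\|_{X(I)}\lesssim L^{11}.
\end{equation}
For $\psi\in\cH_N$, the equation for $w$ reads
\begin{equation}\label{weq}
\la(i\partial_t+\Delta)w,\psi\ra=\mathcal A_N(u)[w,\psi]+\la Q,\psi\ra,\qquad
Q=\Pi_N(2u|w|^2+\bar uw^2+|w|^2w).
\end{equation}
The function under the projector is $O(L^3W_N^{1/2}|w|^2)$. Apply (A) and \eqref{S4} on subintervals of length at most $L^{-20}$, and sum. This gives
\[
\|w\|_{L^4(I\times\Cy)}^2\lesssim L^CN^{1/2+\eps}\sup_I\|w\|_{L^2}^2 .
\]
By \eqref{S2} and the assumption on $w$, we obtain
\begin{equation}\label{Qbound}
\|Q\|_{Y(I)}\le N^{-1/1000}\,\mathsf x .
\end{equation}

Next, $\varrho$ is unchanged when $S(t)$ acts on both arguments. For $\psi_1\in X(I)$, the function $t\mapsto\varrho(u,\psi_1)(r)$ is therefore a superposition of exponentials $e^{it\tau}$, of total mass $O(W_N(r)\|u\|_{X(I)}\|\psi_1\|_{X(I)})$. From \eqref{G3}, \eqref{uX} and \eqref{weights} we deduce, for $J\subset I$ and $\zeta\in\{u,ihu\}$,
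\begin{equation}\label{Brho}
\sum_{K_0<K\le N}\Big|\int_J\int_\Cy\varrho(u,\psi_1)\,\mathcal B_K(\zeta,\psi_2)\Big|\lesssim L^{12}K_0^{-1/100}\|\psi_1\|_{X(I)}\|\psi_2\|_{X(I)}.
\end{equation}

\medskip\noindent\textbf{Step 2: the estimate for $w$.}
Write $v_0=\Pi_{K_0}u$, $\varrho_w=\varrho(u,w)$ and $\varrho_\psi=\varrho(u,\psi)$. By \eqref{avdelta} and \eqref{decomp}, the right-hand side of \eqref{weq} equals $\la E_1+E_2+E_3,\psi\ra$, where $E_j(t)\in\cH_N$ is defined by
\begin{align*}
\la E_1,\psi\ra&=\mathcal A_{K_0}(u)[w,\psi]+\int_\Cy\varrho_w\,\delta(v_0,\psi)+\delta(v_0,w)\,\varrho_\psi,\\
\la E_2,\psi\ra&=\int_\Cy\varrho_w\,\varrho_\psi,\\
\la E_3,\psi\ra&=\la Q,\psi\ra+\sum_{K_0<K\le N}\Big(\mathcal R_K(u)[w,\psi]+\int_\Cy\varrho_w\,\mathcal B_K(u,\psi)+\mathcal B_K(u,w)\,\varrho_\psi\Big).
\end{align*}

For $E_1$, we have $|v_0|\le2L_0^3W_{K_0}^{1/2}$. By \eqref{rho} and \eqref{G1}, $|\varrho_w|\lesssim L^{3/5}W_N\|w\|_{L^2}$, and likewise for $\varrho_\psi$. Estimates \eqref{S2} and \eqref{S3} with $K=K_0$ give
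\[
\|E_1\|_{Y(I)}\lesssim L_0^7\big(|I|^{1/2}+L^{3/5}|I|^{3/4}\big)\mathsf x\lesssim L_0^7L^{-3/40}\,\mathsf x .
\]
The same pointwise bounds and \eqref{weights} give $\|E_1\|_{L^2(I\times\Cy)}\le K_0^2\,\mathsf x$. Apply Lemma~\ref{lem:duh} with $B=K_0^6$. The contribution of $E_1$ to $\mathsf x$ is at most $L^{-1/20}\mathsf x$.

For $E_2$, the identity in \eqref{rho} gives $|\varrho_w|\le2W_N\mathsf d$. Hence $\|E_2(t)\|_{L^2}\lesssim L^2\mathsf d$. By Lemma~\ref{lem:duh} with $B=2$, its contribution is $O(L^2\mathsf d)$.

For $E_3$, the bounds \eqref{G2}, \eqref{Qbound} and \eqref{Brho} give $\|E_3\|_{Y(I)}\le L^{-10}\mathsf x$, since $K_0\ge L^{10/\eps}$. The pointwise bounds on $u$ and $u'$ give $\|E_1+E_2+E_3\|_{L^2}\lesssim L^6N\|w\|_{L^2}$, and $D\lesssim L\|w\|_{L^2}$. Thus $\|E_3\|_{L^2(I\times\Cy)}\le N^2\mathsf x$. We apply Lemma~\ref{lem:duh} with $B=N^{10}$.

Altogether,
\begin{equation}\label{xineq}
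\mathsf x\le\|w(t')\|_{L^2}+2L^{-1/20}\,\mathsf x+O(L^2\,\mathsf d).
\end{equation}

\medskip\noindent\textbf{Step 3: the estimate for the actions.}
Let $h\in\mathfrak H$. It commutes with $\Delta$, and $\mathcal A_N(u)$ is symmetric. By \eqref{weq} and \eqref{defC},
\begin{align*}
\frac{d}{dt}\la hu,w\ra&=-\la ihF_N(u),w\ra+\mathcal A_N(u)[ihu,w]+\la Q,ihu\ra\\
&=\sum_{K_0<K\le N}\la\mathcal C_{h,K}(u),w\ra+\int_\Cy\delta(ihu,u)\,\varrho_w+\la Q,ihu\ra .
\end{align*}
We have $\Pi_{K_0}hu=0$. We also have $\varrho(ihu,u)=0$ because $h$ is real; this is the cancellation of the resonant term. Formula \eqref{avdelta} therefore reduces to
\[
\av\delta(ihu,u)=\sum_{K_0<K\le N}\mathcal B_K(ihu,u).
\]
Integrate from $t'$ to $t\in I$, and estimate the three terms by \eqref{G4}, \eqref{Brho} and \eqref{Qbound}, using also \eqref{uX}. We obtain
\begin{equation}\label{dineq}
\mathsf d\le D(t')+L^C\big(K_0^{-1/100}+N^{-1/1000}\big)\mathsf x\le D(t')+L^{-10}\,\mathsf x .
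\end{equation}

\medskip\noindent\textbf{Step 4: iteration.}
For large $N$, inequalities \eqref{xineq} and \eqref{dineq} imply
\[
\mathsf x+L^3\mathsf d\le2\big(\|w(t')\|_{L^2}+L^3D(t')\big).
\]
The quantity $\|w\|_{L^2}+L^3D$ thus at most doubles on $I$. Initially it is at most $L^4\|w(t_0)\|_{L^2}$, and $I_*$ is covered by $O(L^{9/10})$ such intervals. Hence
\[
\sup_{I_*}\|w\|_{L^2}\le L^4\,2^{O(L^{9/10})}\|w(t_0)\|_{L^2}\le\exp(L^{19/20})\|w(t_0)\|_{L^2}.
\]
This proves Proposition~\ref{prop:stab}. \qed

\appendix

\section{Eigenfunctions and the Gibbs measure}\label{app}

\subsection{Proof of Lemma~\ref{lem:eig}}

We use classical facts about Bessel functions \cite{Wat44}. For a fixed integer $p$ and $x>0$, we have $|J_p(x)|\lesssim\min(1,x^{-1/2})$. The zeros $j_n$ are simple, and
\[
j_n=\pi\Big(n+\frac{|m|}2-\frac14\Big)+O(n^{-1}),\qquad
\int_0^1J_{|m|}(j_nr)^2\,r\,dr=\frac12J_{|m|+1}(j_n)^2\sim n^{-1}.
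\]
This proves the assertions on $\omega_n$. It also gives $c_n^2\sim n$, and hence $f_n^2\lesssim W_n$.

The integral in $z$ gives the conservation of momentum. With $n=\min_jn_j$,
\[
|\gamma_{\vec a}|\lesssim\int_0^\pi W_n^{1/2}r^{-1/2}\,dr\lesssim\log(2n).
\]

For the last bound, put $\chi_n=f_ne^{im\vartheta}$. The recurrence relations express $\nabla\chi_n$ through $J_{m\pm1}$, so that $|\nabla\chi_n|\lesssim nW_n^{1/2}$. If $n_1,n_2,n_3\le R$, it follows that
\[
|\Delta(\chi_{n_1}\overline{\chi_{n_2}}\chi_{n_3})|\lesssim R^2W_R^{3/2}.
\]
All the $\chi_n$ vanish on the boundary of the disc. Green's formula then gives $\omega_{n_4}|\gamma_{\vec a}|\lesssim R^2\log(2R)$. \qed

\subsection{The Gibbs measure}

\begin{lemma}\label{lem:gibbs}
For $2\le K\le K'$,
\[
\sup_a\|(F_{K'}-F_K)_a\|_{L^2(\mu)}+\|G_{K'}-G_K\|_{L^2(\mu)}\lesssim K^{-1/4}.
\]
Thus $F_K\to F$ in $L^2(\mu;H^{-2})$ at the same rate, and $G_K\to G$ in $L^2(\mu)$. Both convergences hold almost surely along geometric sequences. Moreover, $e^{-G_K}$ is bounded in every $L^p(\mu)$, $p<\infty$, and converges there to $e^{-G}$.
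\end{lemma}

\begin{proof}
The functions $(F_K)_a$ and $G_K$ are Wick polynomials of degrees three and four. Consider the terms whose largest Gaussian index has modulus $\sim R$. The axial frequency of that index is determined by the other indices. By \eqref{gam} and \eqref{sums}, these terms have variance $O(R^{-1}(\log R)^5)$. Summing over dyadic $R\gtrsim K$ proves the estimate. Since $\sum|a|^{-4}<\infty$, the convergence of $F_K$ follows.

The last assertion is Nelson's argument \cite{Nel66}. By \eqref{weights},
\[
G_K\ge-\int_\Cy\sigma_K^2\ge-C_0(\log K)^3 .
\]
For large $x$, choose $K$ with $C_0(\log K)^3=x-1$. The event $\{G_{K'}<-x\}$ is empty if $K'\le K$. If $K'>K$, it forces $|G_{K'}-G_K|>1$, which has probability $O(\exp(-cK^{1/8}))$ by hypercontractivity. This decays faster than any exponential in $x$, uniformly in $K'$. The uniform bounds follow, and so does the convergence. Finally $Z_K\ge1$ by Jensen's inequality, so the densities of $\nu_K$ are bounded and converge in $L^2(\mu)$.
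\end{proof}

\end{document}
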